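# Nearly complete Raman conversion of a trapped atomic condensate into a molecular condensate at arbitrarily small Rabi frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-dependent two-photon shifts are thought to demand large Rabi frequencies in the Raman conversion of a trapped atomic Bose-Einstein condensate (BEC) into molecules. We prove that, in mean-field theory with spontaneous emission, they impose no minimum Rabi frequency. In the Thomas-Fermi model, one linear chirp converts all densities at once, with an error of order $\Delta^{-1/2}$ at intermediate detuning $\Delta$. For the full three-dimensional equations of a stable mixture, we construct chirps of uniform beams that produce the molecular ground-state condensate. The error is $O(\Delta^{-1}\ln\Delta)$, uniformly as the intensities go to zero, and is of optimal order in the pump fluence. The error bound remains independent of intensity when off-resonant light scattering is included.

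## I. Introduction

Two-color photoassociation couples an atomic BEC coherently to a molecular one [1,2]. Stimulated Raman adiabatic passage (STIRAP) was proposed as a way of avoiding spontaneous emission in this process [3]. Drummond, Kheruntsyan, Heinzen and Wynar [4] added collisions, losses and a three-dimensional trap. They found that mean-field dephasing limits the pulse duration and so bounds the Rabi frequency from below.

For $^{87}$Rb, their three-level model gave 91% conversion in a trap at an effective pump Rabi frequency of $2.1\times10^7\,{\rm s}^{-1}$. At one tenth of this value, optimized pulses gave at most 49% in a uniform gas. With the trap and off-resonant levels included, the figure was 32%.

Later work largely removed this obstacle for a uniform gas. Mackie et al. [5] lowered the density and tuned the scattering length. Ling, Pu and Seaman [6] cancelled the shift with a chirp, a possibility raised in Ref. [4]. Adiabatic tracking, resonance locking and optimal control were then developed for single-mode models [7–9]. In a trap, however, one chirp cannot cancel the shift at every density. The trap estimate of Ref. [6] accordingly takes the spread of shifts to be small compared with the coupling.

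Here we show that a nonuniform condensate can be converted almost completely, however weak the lasers are compared with this spread. We use far-detuned, overlapping, chirped pulses in place of a dark state. To our knowledge, this is the first proof of nearly complete conversion for the trapped, interacting, dissipative three-field equations.

Two established ideas are used. The first is autoresonance, the phase locking of a nonlinear oscillator to a chirped drive [10], which has also been applied to three-wave mixing [11]. We follow it from capture to depletion, with error bounds, in the presence of spontaneous emission. The second is the use of excess energy and modulated phases to follow a family of ground states [12]. Adiabatic theorems for the Gross-Pitaevskii equation are given in Ref. [13]. The present problem also involves particle exchange and decay, and it has an empty component at each end of the passage.

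## II. Coupled Gross-Pitaevskii equations for chirped pulses

We set $\hbar=1$ and fix any units of length and time. In a frame rotating with the lasers, the atomic, molecular and excited molecular fields obey

$$
\begin{aligned}
i\partial_t\psi_1&=(H_1-\nu_1-i\Gamma_1/2)\psi_1-2p\,\psi_1^*\psi_3,\\
i\partial_t\psi_2&=(H_2-\nu_2-i\Gamma_2/2)\psi_2-q\,\psi_3,\\
i\partial_t\psi_3&=A\psi_3-B,
\end{aligned}\tag{1}
$$

where

$$
h_j=-\frac{\nabla^2}{2m_j}+V_j,\qquad H_j=h_j+\sum_{k=1}^2U_{jk}|\psi_k|^2,
$$
$$
A=h_3+\Delta-i\gamma/2,\qquad B=p\psi_1^2+q\psi_2 .
$$

The $V_j\ge0$ are harmonic traps, and $\gamma>0$ is the spontaneous emission rate. The couplings $p=\Omega_1/2\sqrt2$ and $q=\Omega_2/2$ are uniform in space and constant during the pulse. The controls are the frequency offsets $\nu_j(t)$, and the two-photon detuning is $\delta=\nu_2-2\nu_1$.

For $\Gamma_j=0$ these are the three-level equations of Ref. [4], with $\Delta_1(0)=\nu_1+\Delta/2$, $\Delta_2(0)=\nu_2+\Delta$ and, as there, $U_{3j}=0$. The rates $\Gamma_j$ add the one-body scattering losses of the multi-level model. The corresponding light shifts are absorbed in $\nu_j$, and the off-resonant two-body terms are omitted.

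Initially there are $N$ atoms and no molecules. With $N_j=\|\psi_j\|^2$,

$$
\frac{d}{dt}(N_1+2N_2+2N_3)=-\Gamma_1N_1-2\Gamma_2N_2-2\gamma N_3 .\tag{2}
$$

The efficiency at the final time $T$ is $\eta=2N_2(T)/N$. We write $\epsilon=1/\Delta$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\epsilon$, and $\asymp$ denotes such inequalities in both directions.

## III. Far-detuned passage in a BEC

A rough estimate, not used in the proofs, shows what is required. At fixed intensity the Raman coupling is proportional to $\epsilon$, and the scattering rate to $\epsilon^2$. A Landau-Zener sweep across a spread $W$ of resonances takes a time proportional to $W/\epsilon^2$. Its loss is therefore independent of the detuning, and is small only if $n\Omega_1^2\gg\gamma W$ at density $n$.

We thus need to convert the whole cloud in a time $T\ll\epsilon^{-2}$, using a coupling much smaller than $W$. Two mechanisms allow this.

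1. The mean-field shift depends on the local molecular fraction. Each part of the cloud can adjust that fraction so as to stay resonant with a common chirp. This allows $T\sim\epsilon^{-3/2}$ (Sec. IV).
2. With kinetic energy included, a slowly converted cloud keeps uniform chemical potentials, so it has only one resonance. This allows $T\sim\epsilon^{-1}\ln(1/\epsilon)$ (Sec. V).

## IV. Uniform and Thomas-Fermi condensate results

We first drop the kinetic terms, as in the Thomas-Fermi model of Ref. [4], and set $\Gamma_j=0$. Each point then evolves independently from its initial density $n_0>0$, and $\eta$ denotes the local efficiency. Auxiliary notation in this section is local to it.

At total density $n$, the two-photon resonance moves from $\delta_-$ for pure atoms to $\delta_+$ for pure molecules:

$$
\delta_-(n)=V_2-2V_1+(U_{12}-2U_{11})n,\qquad \delta_+=\delta_-+Kn/2,
$$

where $K=4U_{11}-4U_{12}+U_{22}$.

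**Result 1.** *Let $K>0$, and fix any $p,q,\gamma>0$. Take $\nu_1=0$ and sweep $\delta=\delta_i+\Delta^{-3/2}t$ from $\delta_i<\delta_-(n_0)$ to $\delta_f>\delta_+(n_0)$. Then, for large $\Delta$,*

$$
1-\eta\asymp\Delta^{-1/2},\tag{3}
$$

*uniformly on compact sets of $(n_0,V_1,V_2,V_3)$ satisfying these conditions.*

By dominated convergence, the total efficiency tends to one for any cloud whose resonances lie inside the sweep. The density profile need not be known. The case $K<0$ follows with the signs of $\Delta$ and of the sweep reversed, by the substitution $(\psi_1,\psi_2,\psi_3)\to(\psi_1^*,\psi_2^*,-\psi_3^*)$.

For the rubidium parameters of Ref. [4], $K=4.81\times10^{-16}\,{\rm m^3/s}$ and $V_2=2V_1$. A sweep from $-7.1\times10^4$ to $3.4\times10^4\,{\rm s}^{-1}$ covers all densities up to $4.3\times10^{20}\,{\rm m}^{-3}$.

We prove Eq. (3) in four steps.

### A. Elimination of the excited state

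All amplitudes are bounded, by Eq. (2), and $\psi_3=i\int_0^te^{-iA(t-s)}B(s)\,ds$. Each integration by parts gains a factor $\epsilon$. The time derivative of a polynomial in $\psi_{1,2}$, $\psi_{1,2}^*$ and $\delta$ is another such polynomial, plus terms linear in $\psi_3$, $\psi_3^*$ and $\dot\delta$. Iterating gives first $\psi_3=O(\epsilon)$, then $\psi_3=\epsilon B+O(\epsilon^2)$ up to a transient, and finally

$$
\psi_3=\epsilon B+\epsilon^2B_2+O(\epsilon^3+\epsilon e^{-\gamma t/3}),
$$

where $B_2$ is such a polynomial. We start the analysis at $t_0=(6/\gamma)\ln(1/\epsilon)$. At that time the transient is $O(\epsilon^3)$ and $\psi_2=O(\epsilon t_0)$.

The field $\psi_1$ never vanishes, since $|\partial_t\psi_1|\lesssim|\psi_1|$. Define

$$
n=|\psi_1|^2+2|\psi_2|^2,\qquad z=\sqrt{2/n}\,\psi_2e^{-2i\arg\psi_1}=\sqrt y\,e^{i\theta}.
$$

The term $\epsilon B$ in $\psi_3$ adds $-\epsilon|B|^2$ to the energy and conserves $n$. Let $\lambda=(K-8\epsilon p^2)n/2$, and use a dot for the derivative in the time $d\tau=\lambda\,dt$. Substitution gives

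$$
i\dot z=\partial\mathcal H/\partial z^*+\epsilon^2S+O(\epsilon^3),\qquad
\mathcal H=-\sigma y+\tfrac12y^2-gJ(y)\cos\theta,\tag{4}
$$

with $J(y)=2\sqrt y\,(1-y)$ and

$$
\lambda\sigma=\delta-\delta_-(n)-\epsilon(4p^2n-q^2),\qquad \lambda g=\epsilon pq\sqrt{2n}.
$$

The parameters drift according to

$$
\dot n=O(\epsilon^2),\qquad \dot g=O(\epsilon^3),\qquad \dot\sigma=\alpha+\epsilon^2S_\sigma+O(\epsilon^3),
$$

where $\alpha=\epsilon^{3/2}/\lambda^2$. The functions $S$ and $S_\sigma$ are smooth in $(z,z^*,n,\delta)$, with bounded derivatives.

The sweep lasts a time $O(\epsilon^{-3/2})$, so

$$
0\le n_0-n\lesssim\epsilon^{1/2}.\tag{5}
$$

Hence $g\asymp\epsilon$, and $\sigma$ increases from below $0$ to above $1$, with fixed margins at both ends.

Since $J$ is concave, the equation $\sigma=y_*-gJ'(y_*)$ has a unique root in $(0,1)$ for $\sigma\le1$. We show that the solution follows $z_*=\sqrt{y_*}$.

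### B. Capture into resonance

For $\sigma\le0$, put $d=\epsilon^{2/3}-\sigma$ and $u=u_1+iu_2=z-z_*$. The root satisfies $z_*(z_*^2+3gz_*-\sigma)=g$, so $z_*\asymp\epsilon/d$. The excess energy is exactly

$$
\mathcal D=\mathcal H(z)-\mathcal H(z_*)=a_1u_1^2+a_2u_2^2+2(z_*+g)u_1|u|^2+\tfrac12|u|^4,
$$

where $a_1=3z_*^2+6gz_*-\sigma$ and $a_2=z_*^2+2gz_*-\sigma$.

Suppose $|u|\le c\epsilon^{1/3}$, with $c$ small. Then $a_1\asymp a_2\asymp d$, $\mathcal D\asymp d|u|^2$, and $\mathcal D-d|u|^2=O(\epsilon^{2/3}|u|^2)$. Equation (4) gives

$$
\begin{aligned}
\dot{\mathcal D}&=-2\alpha z_*u_1-\dot\sigma|u|^2+O\big(\epsilon^2(d+z_*)|u|\big),\\
\dot u_2&=-a_1u_1+O(\epsilon^{1/3}|u|^2+\epsilon^2).
\end{aligned}
$$

Let $c_1=2\alpha z_*/a_1$. It satisfies $c_1\asymp\alpha\epsilon/d^2\lesssim\epsilon^{1/2}d$ and $\dot c_1=O(\alpha c_1/d)$. For a large enough constant $C$,

$$
I=(\mathcal D-c_1u_2)/d+C\epsilon\;\asymp\;|u|^2+\epsilon .
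$$

In $\dot I$, the correction $c_1u_2$ cancels the term $-2\alpha z_*u_1$. The derivative of $1/d$ cancels the leading part of $-\dot\sigma|u|^2$. What remains is

$$
|\dot I|\lesssim\frac{\alpha\epsilon^{2/3}}{d^2}|u|^2+\Big(\epsilon^2+\frac{\epsilon^3+\alpha c_1}{d^2}\Big)|u|+\frac{\epsilon^2c_1}{d}
\lesssim\alpha\Big(1+\frac{\epsilon^{2/3}}{d^2}\Big)I .
$$

The last coefficient has a bounded time integral, and initially $I\lesssim\epsilon$. Gronwall's inequality gives $|u|\lesssim\epsilon^{1/2}$. This improves the assumed bound on $u$, so it holds up to $\sigma=0$.

### C. Phase-locked conversion

We next follow the solution from $\sigma=0$ until $1-y_*=M\epsilon^{1/2}$, where $M$ is a large constant. Implicit constants in this step do not depend on $M$. Throughout, $y_*\gtrsim\epsilon^{2/3}$. Define

$$
k=1-gJ''(y_*)\asymp1,\qquad m=gJ(y_*),\qquad \rho=\frac{\alpha}{y_*(1-y_*)},
$$
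$$
v=\alpha/k-\epsilon^2\big[2\,{\rm Im}(z^*S)-S_\sigma/k\big]_{z=z_*},\qquad \sin\theta_0=v/m .
$$

The phase lag $\theta_0$ supplies the conversion rate demanded by the sweep. It obeys

$$
\theta_0\asymp\alpha/m\asymp\epsilon^{1/2}y_*^{-1/2}(1-y_*)^{-1}\lesssim\epsilon^{1/6}+1/M .
$$

The logarithmic derivatives of $k$, $m$, $v$ and $\theta_0$ are $O(\rho)$. Also $\sqrt m\lesssim y_*(1-y_*)$.

Put $P=y-y_*$, $\vartheta=\theta-\theta_0$ and $r^2=P^2/m+\vartheta^2$. Subtracting from $\mathcal H$ its first-order Taylor polynomial at $(y_*,\theta_0)$ leaves

$$
\mathcal H_1=\tfrac12kP^2+\tfrac12m\vartheta^2+R .
$$

For small $r$, the ratio $J(y_*+P)/J(y_*)$ has bounded derivatives in $P/\sqrt m$. Hence $R=O(mr^2(r+\theta_0))$. Its gradient in $(P/\sqrt m,\vartheta)$ is $O(mr(r+\theta_0))$, and its explicit time derivative is $O(\rho mr^2(r+\theta_0))$.

The polar form of Eq. (4) is

$$
\dot P=\partial_\vartheta\mathcal H_1+O(\epsilon^2r+\rho\theta_0\sqrt m),\qquad
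\dot\vartheta=-\partial_P\mathcal H_1+O(\rho\theta_0).
$$

To collect the errors we used $|z-z_*|\lesssim r+\theta_0$ and $\epsilon^2\lesssim\rho\sqrt m$. We also used the fact that $\epsilon^2y_*^{-1/2}$ and $gJ'(y_*)(1-\cos\theta_0)$ are both $O(\rho\theta_0)$.

With $\omega=\sqrt{km}$ and $\ell=\sqrt{m/k}$, consider the corrected action

$$
I=\mathcal H_1/\omega+c_2P\vartheta,\qquad c_2=-\frac{\alpha}{2\omega}\,\partial_\sigma\ln\ell .
$$

Here $c_2=O(\rho/\omega)=O(\theta_0)$ and $\dot c_2=O(\rho\theta_0)$, so $I\asymp\ell r^2$. The leading terms of $\dot I$ are

$$
\big(\dot\ell/2\ell+c_2\omega\big)\big(\ell\vartheta^2-P^2/\ell\big).
$$

By the choice of $c_2$, the first factor is $O(\epsilon^{1/2}\rho)=O(\theta_0\rho)$. Adding the remainders gives

$$
|\dot I|\lesssim\big[\rho(r+\theta_0)+\epsilon^2/\ell\big]I+\rho\theta_0\sqrt{\ell I}.\tag{6}
$$

Since $\alpha\,d\tau\asymp dy_*$, all the needed integrals are elementary:

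$$
\int\frac{\epsilon^2}{\ell}d\tau\lesssim1,\qquad
\int\rho\theta_0\,d\tau\lesssim\epsilon^{1/6}+\frac1M,\qquad
\int^{\tau}\rho\theta_0\sqrt\ell\,d\tau'\lesssim\epsilon^{1/2}+\theta_0\sqrt\ell .
$$

Step B gives $r\lesssim\epsilon^{1/6}$ and $I\lesssim\epsilon$ at $\sigma=0$. As long as $r$ is small and $\int\rho r\,d\tau\le1$, Eq. (6) therefore yields

$$
r\lesssim\epsilon^{1/4}y_*^{-1/8}(1-y_*)^{-1/4}+\theta_0 .
$$

Both $r$ and $\int\rho r\,d\tau$ are then $O(\epsilon^{1/8}+1/M)$. The two assumptions thus persist if $M$ is fixed large and $\epsilon$ is small. At the end of this stage, $1-y\asymp1-\sigma\asymp\epsilon^{1/2}$.

### D. Exit from resonance

The equation for $|\psi_1|^2$ gives

$$
\frac{d}{d\tau}\ln(1-y)=-2g\sqrt y\sin\theta+O(\epsilon^2).
$$

Reaching $\sigma=1+\epsilon^{1/2}$ takes a further time $O(1/\epsilon)$, during which $\ln(1-y)$ changes by $O(1)$. Afterwards, while $y\ge1/2$, we have $\dot\theta=\sigma-y+O(\epsilon)$. Therefore

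$$
\frac{d}{d\tau}\Big[\ln(1-y)-\frac{2g\sqrt y\cos\theta}{\sigma-y}\Big]=O\Big(\frac{\epsilon^2}{(\sigma-1)^2}\Big).
$$

The right side integrates to $O(\epsilon^{3/2}/\alpha)=O(1)$. Hence $1-y\asymp\epsilon^{1/2}$ until the sweep ends. Since $\eta=ny/n_0$, Eq. (5) completes the proof of Result 1.

## V. Trapped condensates in three dimensions

The Thomas-Fermi model ignores motion during the pulse, which is not justified for long pulses in a fixed trap. We now treat Eqs. (1) in full, including the losses $\Gamma_j$. Dots denote derivatives in $t$.

### A. Stationary mixtures

Let $X$ be the energy space, with $\|u\|_X^2=\|\nabla u\|^2+\|(1+|\mathbf x|)u\|^2$, and let $X^*$ be its dual. The energy of the two ground-state species is

$$
E=\sum_j\langle\psi_j,h_j\psi_j\rangle+\frac12\sum_{jk}U_{jk}\int|\psi_j|^2|\psi_k|^2 .
$$

For populations $N_j\ge0$ with $N_1+2N_2\le N$, consider positive normalized orbitals $f_j$ such that

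$$
L_jf_j=0,\qquad L_j=h_j+\sum_kU_{jk}n_k-\mu_j,\qquad n_k=N_kf_k^2 .
$$

Their energy $e(N_1,N_2)$ satisfies $\partial e/\partial N_j=\mu_j$. Since $f_j$ is positive, it is the ground state of $L_j$, and $\langle w,L_jw\rangle\gtrsim\|w\|_X^2$ for $w\perp f_j$.

Given fields $\psi_j$, we evaluate the orbitals at their actual populations and write

$$
\psi_j=\zeta_jf_j+w_j,\qquad w_j\perp f_j,
$$
$$
\tilde n_j=|\psi_j|^2-n_j=2f_j{\rm Re}(\zeta_j^*w_j)+|w_j|^2-\|w_j\|^2f_j^2 .
$$

Expanding the interaction energy gives the exact identity

$$
D\equiv E-e=\sum_j\langle w_j,L_jw_j\rangle+\frac12\sum_{jk}U_{jk}\int\tilde n_j\tilde n_k .\tag{7}
$$

We call the mixture *stable* if such orbitals exist, depend smoothly in $X$ on the populations, and give $D\gtrsim\|w\|_X^2$ uniformly for small $\|w\|_X$. This holds in three cases.

**(a) Any traps and any $N$, if $U_{11},U_{22}\ge0$ and $U_{12}^2\le U_{11}U_{22}$.** Positive minimizers exist because $X$ embeds compactly in $L^2\cap L^4$. For an empty component, $f_j$ is the ground state of a linear operator. Equation (7) gives uniqueness and the bound on $D$.

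Smoothness follows from the implicit function theorem. The linearized equation for real $\phi_j\perp f_j$ has Fredholm index zero and reads

$$
L_j\phi_j+2f_j\sum_kU_{jk}N_kf_k\phi_k\propto f_j .
$$

Pairing with $N_j\phi_j$ and summing gives $N_j\phi_j=0$. The equation then gives $\phi_j=0$, so the kernel is trivial.

**(b) Any $U_{jk}$ and any $N$, in sufficiently weak traps.** In oscillator units the interactions scale as $N$ times a scattering length divided by the oscillator length. They are then a small perturbation of the ideal gas, both in the implicit function argument and in Eq. (7).

**(c) Any $U_{12}$ and any $N$, if $U_{11},U_{22}\ge0$ and the two trap centers are far enough apart.** In norms centered on the respective traps, $\|uv\|\le o(1)\|u\|_X\|v\|_X$ as the separation grows. The $U_{12}$ terms are then a small perturbation of case (a) with $U_{12}=0$.

**Result 2.** *Let the mixture be stable, and start from the atomic condensate $\sqrt Nf_1(N,0)$. There are positive constants $\kappa$, $\beta_0$ and $C$, depending only on the masses, traps, $U_{jk}$, $N$ and $\gamma$, with the following property. Let $0<q\le1$, $p=\kappa q$, $\Delta>0$, and*

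$$
\beta\equiv\frac1\Delta+\frac{\Delta(\Gamma_1+\Gamma_2)}{q^2}\le\beta_0 .
$$

*Then the chirps defined below reach, at a time $T\le C(\Delta/q^2)\ln(1/\beta)$,*

$$
\eta\;\ge\;\frac2N\big|\langle f_2(0,N/2),\psi_2(T)\rangle\big|^2\;\ge\;1-C\beta\ln(1/\beta).\tag{8}
$$

The product is thus a molecular condensate in its motional ground state.

In the three-level model $\beta=1/\Delta$, so the efficiency tends to one for any pair of upper limits on the Rabi frequencies. Off-resonant scattering is proportional to intensity, $\Gamma_1+\Gamma_2=\Gamma_0q^2$, which gives $\beta=1/\Delta+\Gamma_0\Delta$. In both cases, *lowering the intensity lengthens the pulse but leaves the error bound unchanged.*

In the proof, all constants are independent of $q$, $\Delta$ and $\Gamma_j$.

### B. Choice of the chirps

Let $\chi=\epsilon q^2$, so that $\chi\le\beta$ and $\Gamma_j\le\beta\chi$. With $\partial_l=\partial/\partial N_l$, define

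$$
\Phi_l=2\sum_j{\rm Im}\big(\zeta_j^*\langle\partial_lf_j,w_j\rangle\big),\qquad a_l=e^{i\Phi_l}\zeta_l .
$$

The correction $\Phi_l$ removes the first-order effect of collective oscillations on the condensate phase. For a large constant $M$, the protocol is as follows.

1. Choose $\nu_1(t)$ to keep $\arg a_1=0$ throughout.
2. Until $t_1=M\chi^{-1/2}$, take $\nu_2=\mu_2(N_1,N_2)$.
3. After $t_1$, choose $\nu_2(t)$ to keep $\arg a_2$ constant.
4. Stop when $N_1=M^2\beta$.

These rules define a well-posed evolution. A gauge transformation moves $\int\nu_j\,dt$ into the phases of the couplings. A locked phase is then a locally Lipschitz function of the fields in $L^2$, as long as $\zeta_j\ne0$. The standard contraction argument for subcritical equations with harmonic potentials [14] therefore applies.

That theory gives a unique solution in $X$, which continues while its norm stays bounded, and it justifies the energy balance below. On each unit time interval it also bounds the norm of $\psi_1$ in $L_t^{8/3}W_x^{1,4}$ in terms of the $X$ norms. These bounds do not involve $\Delta$ or $\nu_j$, which enter only as phases.

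The resulting $\nu_j(t)$ are piecewise continuous and can be computed in advance. By uniqueness, applying them as prescribed chirps reproduces the same solution, so no measurement is needed.

To separate the driven part of the excited field, put

$$
G=A^{-1}B,\quad \xi=\psi_3-G,\quad Y=\langle\xi,(h_3+\Delta)\xi\rangle,\quad Z^2=D+Y+\chi .
$$

With $\tau=\chi t$, we work on the largest interval before the stopping time on which

$$
\begin{gathered}
Z\le c_0\sqrt{N_1},\qquad Z\le c_0\sqrt{N_2}\ \ (t\ge t_1),\qquad N_1+2N_2\ge\tfrac34N,\\
\int_0^\tau\!\sqrt{N_1}\,d\tau'\le C_1,\qquad \tau\le C_1\ln(1/\beta).
\end{gathered}\tag{9}
$$

We will show that none of these inequalities can saturate. The constants are chosen in the order $c_0,\kappa,C_1,M,\beta_0$, with $\kappa\le1$. Implicit constants never depend on $M$. The symbol $o(1)$ refers to $\beta\to0$, uniformly in $q$.

For small $c_0$, stability and continuity give $\|w\|_X\lesssim Z$. Each locked component then has $|\zeta_j|\asymp\|\psi_j\|_X\asymp\sqrt{N_j}$. Also $\|\psi_3\|_X\lesssim\sqrt\epsilon\,\|B\|+\sqrt Y$, so all three fields are bounded in $X$.

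### C. Condensate phases

Write $F_1=-2p\psi_1^*\psi_3$, $F_2=-q\psi_3$ and $u_j=\sum_kU_{jk}\tilde n_k$. Then

$$
i\dot\psi_j=(L_j+u_j+\mu_j-\nu_j-i\Gamma_j/2)\psi_j+F_j .\tag{10}
$$

We have $\|u_j\|\lesssim Z$ and $q\|\psi_3\|\lesssim\chi+\sqrt{\chi Y}\lesssim Z^2$. Consequently $\|F_j\|_{X^*}$, $\Gamma_j$ and $|\dot N_j|$ are all $O(Z^2)$.

Differentiating the orbital equation gives

$$
L_j\partial_lf_j=\Big(\partial_l\mu_j-\sum_kU_{jk}\partial_ln_k\Big)f_j,\qquad \langle\partial_lf_j,f_j\rangle=0 .
$$

The terms $\mu_j-\nu_j$ do not affect $\Phi_l$, since it is gauge invariant. Equation (10) and the symmetry of $U_{jk}$ therefore give

$$
\begin{aligned}
\dot\Phi_l&=\sum_{jk}U_{jk}\int(\partial_ln_k)\,2f_j{\rm Re}(\zeta_j^*w_j)-2\sum_jN_j\int u_jf_j\partial_lf_j+O(Z^2)\\
&=\sum_j\int u_j\big(\partial_ln_j-2N_jf_j\partial_lf_j\big)+O(Z^2)\\
&=\int u_lf_l^2+O(Z^2).
\end{aligned}
$$

The last integral is exactly the first-order frequency shift found by projecting Eq. (10) on $f_l$. It cancels from the equation for $a_l$:

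$$
i\dot a_l=\big[\mu_l-\nu_l+O(Z^2)\big]a_l+e^{i\Phi_l}\langle f_l,F_l+u_lw_l\rangle+O(Z^3).\tag{11}
$$

For a locked component it follows that

$$
|\nu_j-\mu_j|\lesssim Z^2/\sqrt{N_j}.\tag{12}
$$

For the molecules before $t_1$, the left side is zero. In either case Eq. (10) gives $\|\dot\psi_j\|_{X^*}\lesssim Z$.

### D. Heating by conversion and spontaneous emission

Let $Q_j=2\,{\rm Im}\langle\psi_j,F_j\rangle$, so that $\dot N_j=Q_j-\Gamma_jN_j$. The total energy is

$$
\mathcal E=E+\langle\psi_3,(h_3+\Delta)\psi_3\rangle-2\,{\rm Re}\langle\psi_3,B\rangle .
$$

The chirps change it at the rate $\sum_j\nu_jQ_j$. Spontaneous emission changes it at the rate $-\gamma\,{\rm Re}\langle\psi_3,A\xi\rangle$. Since $A\xi=i\dot\psi_3$,

$$
{\rm Re}\langle\psi_3,A\xi\rangle=Y+\frac{d}{dt}{\rm Re}\langle G,i\xi\rangle-{\rm Re}\langle\dot G,i\psi_3\rangle .
$$

We absorb the total derivative by defining

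$$
\Lambda=\mathcal E-e+\gamma\,{\rm Re}\langle G,i\xi\rangle=D+Y-\langle G,(h_3+\Delta)G\rangle .\tag{13}
$$

The second form follows by inserting $\psi_3=G+\xi$ and $B=AG$. The subtracted term is at most $\epsilon\|B\|^2\lesssim\chi$, and $\Lambda(0)=0$. The exact balance is

$$
\dot\Lambda+\gamma Y=\sum_j(\nu_j-\mu_j)Q_j-\sum_j\Gamma_j{\rm Re}\langle\psi_j,(L_j+u_j)\psi_j+F_j\rangle+\gamma\,{\rm Re}\langle\dot G,i\psi_3\rangle .\tag{14}
$$

The second sum is $O(\beta\chi Z)$.

To bound the last term, put $b(t)=1+\|\psi_1\|_{W^{1,4}}$. The local theory gives $\int_0^tb^2\,dt'\lesssim1+t$. Multiplication by $\psi_1$ has norm $O(b)$ on $X$, and hence on $X^*$. The operator $A^{-1}$ has norm $O(\epsilon)$ on both spaces. Thus

$$
\|\dot G\|_{X^*}\lesssim\epsilon qbZ,\qquad \|\psi_3\|_X\lesssim\epsilon qb+\sqrt Y ,
$$

and the last term of Eq. (14) is at most $\gamma Y/4+C\epsilon\chi b^2Z$.

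For the first sum, the spectral theorem gives $\|(A^{-1}-\epsilon)B\|\lesssim\epsilon^{3/2}\|B\|_X$. Hence

$$
r(t)\equiv q\|\psi_3-\epsilon B\|\lesssim\chi\sqrt\epsilon\,b+\sqrt{\chi Y},
$$

and the conversion rates are

$$
\begin{aligned}
Q_1&=-4\kappa\chi\,{\rm Im}\langle\psi_1^2,\psi_2\rangle+O(N_1r),\\
Q_2&=2\kappa\chi\,{\rm Im}\langle\psi_1^2,\psi_2\rangle+O(\sqrt{N_2}\,r).
\end{aligned}\tag{15}
$$

By Eq. (12), the first sum is $O(Z^2(\chi\sqrt{N_1}+r))$. Its part proportional to $Z^2\sqrt{\chi Y}$ is at most $\gamma Y/4+C\chi Z^4$, and $Z^2\lesssim\sqrt{N_1}$. Altogether,

$$
\dot\Lambda+\tfrac12\gamma Y\lesssim\chi\big(\sqrt{N_1}+\sqrt\epsilon\,b\big)Z^2+\beta\chi b^2Z .\tag{16}
$$

We apply Gronwall's inequality to the square root of $\Lambda+\frac\gamma2\int_0^tY\,dt'+C\chi$, which dominates $Z$ for large $C$. Using conditions (9), we obtain

$$
Z+\Big(\int_0^tY\,dt'\Big)^{1/2}\lesssim\sqrt\chi+\beta\tau .\tag{17}
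$$

For $t\ge t_1$, the Cauchy-Schwarz inequality then gives

$$
\int_0^tr\,dt'\lesssim\tau\big(\sqrt\epsilon+t^{-1/2}+\beta\sqrt\tau\big)\lesssim\beta^{1/4}\tau=o(1).\tag{18}
$$

The constants in Eqs. (17) and (18) may depend on $C_1$.

### E. Growth of the molecular condensate

For $t\le t_1$, Eq. (17) gives $Z^2\lesssim\chi$. Hence $N_1=N-o(1)$ and $N_2=o(1)$. Integrating Eq. (16) gives $\Lambda\le o(\chi)$. By Eq. (13),

$$
D\le\epsilon\|B\|^2+o(\chi)=\chi\big[\kappa^2N^2\|f_1^2\|^2+o(1)\big].
$$

Therefore $|\langle f_2,u_2w_2\rangle|\le C_0\kappa^2\chi$, where $C_0$ depends only on the stationary mixtures. The driving term in Eq. (11) is instead linear in $\kappa$:

$$
\langle f_2,F_2\rangle=-\chi\big[\kappa NI_0+o(1)\big]+O(r).
$$

Here $I_0=\int f_1^2f_2>0$ is evaluated at the populations $(N,0)$.

We fix $\kappa\le NI_0/4C_0$, so that the drive dominates. Integrating Eq. (11) and using Eq. (18), we find

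$$
\big|a_2(t_1)-i\kappa NI_0\chi t_1\big|\le\tfrac12\kappa NI_0\chi t_1 .
$$

The molecular phase is thus locked within $\pi/6$ of $\pi/2$. Moreover $\sqrt{N_2(t_1)}\gtrsim M\sqrt\chi$, so the second condition in (9) holds strictly at $t_1$ when $M$ is large.

For $t\ge t_1$,

$$
\langle\psi_1^2,\psi_2\rangle=\zeta_1^{*2}\zeta_2\int f_1^2f_2+O\big(c_0N_1\sqrt{N_2}\big).
$$

The overlap integral has a positive minimum over the allowed populations, and $\Phi_l=O(Z)$. For small $c_0$, the imaginary part is therefore at least $cN_1\sqrt{N_2}$. Equations (15) become

$$
\frac{d\sqrt{N_2}}{dt}\ge c\chi N_1-C(r+\beta\chi),\qquad
\frac{d\ln N_1}{dt}\le-c\chi\sqrt{N_2}+Cr .
$$

Until $N_1$ first reaches $N/4$, the first inequality and Eq. (18) give $\sqrt{N_2}\gtrsim\tau$. Afterwards the second inequality keeps $N_1$ below $N/2$, so that $N_2\ge N/8$. Hence

$$
\sqrt{N_2}\ge c\min(\tau,1),\qquad N_1\le Ce^{-c\tau},\tag{19}
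$$

with constants independent of $C_1$ and $M$.

We can now verify that all of conditions (9) hold strictly.

- Equation (19) gives the last two once $C_1$ is large, because $N_1\ge M^2\beta$ before the stopping time.
- Equations (17) and (19) give $Z/\sqrt{N_j}\lesssim1/M+o(1)$ for each locked component. This gives the first two for large $M$.
- Since $N_3\lesssim\epsilon(\chi+Y)$, Eq. (2) gives $N-N_1-2N_2\lesssim\beta(1+\tau)=o(1)$. This gives the third.

The solution therefore reaches the stopping time, with $\chi T\lesssim\ln(1/\beta)$. At that time $N-2N_2\lesssim\beta\ln(1/\beta)$ and $\|w_2\|^2\lesssim Z^2\lesssim\beta$. The orbital $f_2$ differs from $f_2(0,N/2)$ by $O(\beta\ln(1/\beta))$. This proves Result 2.

### F. Optimality in the pump fluence

Finally, set $\Gamma_j=0$ and allow arbitrary time-dependent Rabi frequencies and detunings, including any STIRAP sequence. Assume only that the atomic cloud keeps an effective volume of at least $v$, in the sense that $\int|\psi_1|^4\le N_1^2/v$. Define the dimensionless fluence

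$$
\mathcal F=\frac{N}{\gamma v}\int_0^T|\Omega_1|^2dt .
$$

As in the linear $\Lambda$ system [15], transfer requires some excited population. Here

$$
-\frac{d\ln N_1}{dt}\le4|p|\sqrt{N_3/v}.
$$

By Eq. (2), the error $x=1-\eta$ is at least as large as both $N_1(T)/N$ and $(2\gamma/N)\int N_3\,dt$. The Cauchy-Schwarz inequality then gives $\ln^2(1/x)\le\mathcal Fx$. Treating $x\le\mathcal F^{-1/2}$ and $x>\mathcal F^{-1/2}$ separately, we obtain

$$
1-\eta\ge\frac{\ln^2\mathcal F}{4\mathcal F}\qquad(\mathcal F\ge1).\tag{20}
$$

The pulses of Result 2 satisfy the volume condition with a fixed $v$, because $\|\psi_1\|_X^2\lesssim N_1$. They have $\mathcal F\lesssim\Delta\ln\Delta$ and $1-\eta\lesssim\Delta^{-1}\ln\Delta$. They therefore attain Eq. (20) up to a constant factor. Collisions and trap inhomogeneity do not change the order of the best achievable error.

## VI. Summary

The lower bound on the Rabi frequency found in Ref. [4] belongs to dark-state following and does not apply to Raman conversion in general. In the Thomas-Fermi model, the mean-field nonlinearity locks every density to a single linear chirp. In the full trapped model, two uniform chirped beams carry a stable mixture from the atomic to the molecular ground state. The error bound is independent of intensity, and in the three-level model it has the optimal order $\ln^2\mathcal F/\mathcal F$.

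These are asymptotic mean-field results, and we have not evaluated their constants. The pulses are long, so inelastic collisions and quantum fluctuations, omitted here as in Ref. [4], will set a practical limit. The detuning must stay below the vibrational spacing, which is about $6\times10^3\gamma$ in the rubidium example. The chirps of Result 2, unlike the sweep of Result 1, require the atom number to be known.

The scattering lengths assumed in Ref. [4] have $U_{12}^2>U_{11}U_{22}$. They are covered by Result 1 directly, and by Result 2 through the weak or displaced traps of cases (b) and (c). We do not claim a numerical efficiency for the multi-level rubidium example, since that would require explicit values of $\beta_0$ and $C$.
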